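\documentclass{amsart}
\usepackage{amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Span}{span}

\title{Sums of Squares, Extreme Rays and Totally Real Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For ternary sextics and quaternary quartics, every extremal inequality separating sums of squares from nonnegative forms is a combination of evaluations at nine, respectively eight, points of a complete intersection.
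Blekherman showed that at most two of these points are nonreal, and conjectured that all of them can be chosen real.
We settle the conjecture in both cases.
It is true for quaternary quartics.
It is false for ternary sextics, where a counterexample comes from the icosahedron.
We also classify the counterexamples.
They correspond to nets of cubics whose differential vanishes at six real points, and they form an explicit $12$-dimensional subset of the $21$-dimensional family of extreme rays of rank seven.
\end{abstract}

\maketitle

\section{Introduction}

The smallest cases in which a nonnegative form can fail to be a sum of squares are those of ternary sextics and quaternary quartics \cite{Hil}.
Hilbert's construction of such forms rests on the Cayley--Bacharach relation, and Blekherman proved that in these two cases Cayley--Bacharach relations account for the entire difference between the two notions \cite{Ble}.
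To describe his result, let $R = \RR[x_1, \ldots, x_n]$, and consider the cones
\begin{align*}
P_{n,2d} &:= \{ f \in R_{2d} \mid f \ge 0 \text{ on } \RR^n \}, \\
\Sigma_{n,2d} &:= \{ g_1^2 + \cdots + g_m^2 \mid m \ge 1, \ g_i \in R_d \}.
\end{align*}
Throughout the paper $(n,d)$ is either $(3,3)$ or $(4,2)$, and $s := d^{n-1}$, so that $s = 9$ or $s = 8$.

The linear inequalities defining $\Sigma_{n,2d}$ are given by the extreme rays of the dual cone $\Sigma_{n,2d}^*$, which consists of the functionals $\ell$ whose quadratic form $Q_\ell(g) := \ell(g^2)$ is positive semidefinite (PSD) on $R_d$.
The extreme rays of rank one are point evaluations, and these cut out $P_{n,2d}$.
For every other extreme ray, $W := \ker Q_\ell$ is spanned by $n$ forms $q_1, \ldots, q_n$ with no common complex zero.
These forms define a finite map
\[
\pi = [q_1 : \cdots : q_n] \colon \PP^{n-1} \to \PP^{n-1}
\]
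of degree $s$, whose fibers are the complete intersections of $n-1$ forms in $W$.
The functional $\ell$ is a combination of evaluations at the $s$ points of any reduced fiber, and over a real point at most two of these are nonreal \cite{Ble}.
Since the fiber is ours to choose, one may hope to avoid nonreal points altogether.
This leads to the following definition.

\begin{definition}
A fiber of $\pi$ is \emph{totally real} if it consists of $s$ distinct real points.
An extreme ray of $\Sigma_{n,2d}^*$ which is not a point evaluation is \emph{exceptional} if $\pi$ has no totally real fiber.
\end{definition}

Blekherman conjectured in \cite{Ble} that there are no exceptional rays in either case.
Iliman and de Wolff \cite[Section 3]{IdW} proposed the weaker statement that every form in $P_{n,2d} \setminus \Sigma_{n,2d}$ is separated from $\Sigma_{n,2d}$ by some non-exceptional ray.
They proved it for forms with many zeros, and asked whether the two statements are equivalent.
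El Khadir \cite{ElK} showed that Blekherman's conjecture would imply that convex ternary sextics are sums of squares.
Mao and Wang \cite{MW} recently obtained this consequence unconditionally, by proving that the non-exceptional rays are dense among the rank seven extreme rays of $\Sigma_{3,6}^*$.
They leave the conjecture itself open \cite[Remark 6.1]{MW}.

We show that the two cases of the conjecture have opposite answers.

\begin{theorem} \label{thm:quartics}
The cone $\Sigma_{4,4}^*$ has no exceptional rays.
That is, the kernel of every extreme ray other than a point evaluation contains three quadrics meeting transversely in eight real points.
\end{theorem}

For ternary sextics we determine exactly where the conjecture fails.
Write $J := \det(\partial q_i / \partial x_j)$ for the Jacobian of a basis of $W$.

\begin{theorem} \label{thm:sextics}
The cone $\Sigma_{3,6}^*$ has exceptional rays.
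For an extreme ray of rank seven with kernel $W$, the following are equivalent:
\begin{enumerate}
\item The ray is exceptional.
\item The sextic $J$ does not change sign on $\RR^3$.
\item The differential of $\pi$ vanishes at six real points.
\item After a real linear change of variables, $W$ is the net $W_\Gamma$ of an admissible quadruple $\Gamma$ (Definition~\ref{def:admissible}).
\end{enumerate}
Every admissible quadruple arises in this way, and the exceptional rays form a semialgebraic set of dimension $12$.
\end{theorem}

\noindent
Here an admissible quadruple is a set of four points in $\RR^2$ subject to three explicit equations and six explicit inequalities.
The extreme rays of rank seven form a family of dimension $21$, so the exceptional ones have codimension nine.
The statement of Iliman and de Wolff holds in both cases, by Theorem~\ref{thm:quartics} and by the density result of \cite{MW}.
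For ternary sextics it is therefore strictly weaker than Blekherman's conjecture.

Non-reduced fibers play an essential part in both proofs.
In fact they repair the conjecture: an exceptional ray always has a fiber supported at real points, namely five simple points together with one point of multiplicity four.
On the other hand, nothing is gained by looking for real points outside the fibers of $\pi$.
An exceptional ray is a combination of evaluations at nine complex points, but it is not a combination of evaluations at fewer than eleven real points (Corollary~\ref{cor:rank}).

The paper is organized as follows.
Section~\ref{sec:kernels} reviews kernels of extreme rays and the residue formula.
In Section~\ref{sec:fibers} we list the possible real fibers of $\pi$, and reduce the conjecture to a question about the sign of $J$.
Section~\ref{sec:example} contains the icosahedral counterexample, and Section~\ref{sec:quartics} proves Theorem~\ref{thm:quartics}.
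The proof of Theorem~\ref{thm:sextics} occupies Section~\ref{sec:fat} (the equivalence of (2) and (3)) and Section~\ref{sec:normalForm} (the normal form and the dimension count).

\section{Kernels and residues} \label{sec:kernels}

\subsection{Kernels of extreme rays}
We start from the description of the extreme rays.
A space of forms is \emph{basepoint-free} if its members have no common zero in complex projective space.

\begin{theorem}[{\cite[Section 2]{Ble}}] \label{thm:Ble}
If $\ell$ spans an extreme ray of $\Sigma_{n,2d}^*$ and is not a point evaluation, then $\ker Q_\ell$ is basepoint-free of dimension $n$.
\end{theorem}

Conversely, let $W \subseteq R_d$ be any basepoint-free space of dimension $n$.
Then $R/(W)$ is a complete intersection, hence Gorenstein, with socle degree $n(d-1) = 2d$ (cf.\ \cite{EGH}).
Thus $W \cdot R_d$ is a hyperplane in $R_{2d}$.
If $\ell \ne 0$ is a functional vanishing on this hyperplane, then $\ker Q_\ell = W$, and $Q_\ell$ has rank $10 - n = s-2$.

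\begin{definition}
The space $W$ is \emph{definite} if $Q_\ell$ is positive or negative semidefinite.
\end{definition}

If $Q_\ell$ is PSD then $\ell$ is extreme.
Indeed, if $\ell = \ell_1 + \ell_2$ with $\ell_i \in \Sigma_{n,2d}^*$, then $W \subseteq \ker Q_{\ell_i}$, so that $\ell_i$ vanishes on $W \cdot R_d$ and is a multiple of $\ell$.
The extreme rays other than point evaluations are therefore in bijection with the definite spaces $W$.
In particular, for $n = 3$ they are parametrized by an open subset of the $21$-dimensional Grassmannian of nets of cubics.

\subsection{The residue formula}
Fix a basis $q = (q_1, \ldots, q_n)$ of a basepoint-free space $W$, with Jacobian matrix $Dq$ and Jacobian $J \in R_{2d}$.
Since $Dq(x)x = d \cdot q(x) \ne 0$, the kernel of $Dq(x)$ has the same dimension as the kernel of the differential of $\pi$ at $[x]$.
We call this dimension the \emph{corank} of $[x]$.
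The critical points of $\pi$ are the zeros of $J$, and the sign of $J$ is well defined on $\RP^{n-1}$.

The following is a standard case of the global residue.

\begin{lemma} \label{lem:residue}
For a regular value $\eta$ of $\pi$, the functional
\begin{equation} \label{eq:residue}
\ell_q(f) := \sum_{p \in \pi^{-1}(\eta)} \frac{f(p)}{J(p)} \qquad (f \in R_{2d})
\end{equation}
is independent of $\eta$, and spans the annihilator of $W \cdot R_d$.
\end{lemma}

\begin{proof}
Represent $\eta$ by a vector $(\eta_1, \ldots, \eta_n)$.
The system $q_i(x) = \eta_i$ has $d^n$ distinct solutions in $\CC^n$, with $d$ of them over each point of the fiber.
The Euler--Jacobi formula \cite[Chapter 5]{GH} states that $\sum g(x)/J(x) = 0$, summed over these solutions, whenever $\deg g < n(d-1)$.
As $q_i$ is constant on the solutions, $\ell_q(q_i g) = 0$ for all $g \in R_d$.
Thus $\ell_q$ vanishes on the hyperplane $W \cdot R_d$, and it is then determined by $\ell_q(J) = s$.
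\end{proof}

Interchanging two basis elements changes the signs of $J$ and $\ell_q$.
When $W$ is definite, we order the basis so that $\ell_q \in \Sigma_{n,2d}^*$, unless a basis is specified explicitly.

\subsection{Local models}
Let $p$ be a real point of corank one.
In suitable affine coordinates on the target, and analytic coordinates $(u,v) \in \RR^{n-2} \times \RR$ centered at $p$, we have
\begin{equation} \label{eq:corankOne}
\pi(u,v) = (u, g(u,v)), \qquad g(0) = 0, \quad dg(0) = 0.
\end{equation}
Then $J$ is a nonvanishing multiple of $g_v$, and the multiplicity of $p$ in its fiber is the order of $g(0,v)$.

\begin{lemma} \label{lem:local}
Let $W$ be basepoint-free and let $p \in \RP^{n-1}$.
\begin{enumerate}
\item If $p$ has corank one and $J$ does not change sign near $p$, then $\pi$ is injective on a real neighborhood of $p$, and $p$ has odd multiplicity in its fiber.
\item Let $n = 3$. Suppose that the members of $W$ through $p$ are singular there, and that their quadratic parts span $\{u^2 - v^2, uv\}$ in suitable real coordinates.
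Then $J$ has constant nonzero sign on a punctured real neighborhood of $p$, and each real regular value close to $\pi(p)$ has exactly two real preimages close to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the function $g$ is monotone in $v$, and strictly so because $\pi$ is finite.
In (2) we may write $\pi = \zeta^2 + O(|\zeta|^3)$ with $\zeta = u + iv$.
This map has local degree $2$ and Jacobian $4|\zeta|^2 + O(|\zeta|^3)$.
\end{proof}

\section{From extreme rays to fibers} \label{sec:fibers}

\subsection{The bilinear form on a fiber}
Let $W$ be basepoint-free, and let $\eta$ be any real point of the target.
The fiber $Z = \pi^{-1}(\eta)$ is the complete intersection defined by a hyperplane $W_\eta \subseteq W$.
Let $\A$ be its algebra of functions, a real algebra of dimension $s$.
Choose $q_0 \in W \setminus W_\eta$; this form has no zero on $Z$.
The Hilbert function of $Z$ takes the value $s-1$ in degree $d$ and the value $s$ in degree $2d$.
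Hence $f \mapsto f/q_0^2$ identifies $R_{2d}/(W_\eta \cdot R_d)$ with $\A$, and $g \mapsto g/q_0$ identifies $R_d/W_\eta$ with a hyperplane $H \subseteq \A$.
We may thus view $\ell = \ell_q$ as a functional on $\A$, and define
\[
\langle a, a' \rangle := \ell(aa') \qquad (a, a' \in \A).
\]
The restriction of this form to $H$ is $Q_\ell$.

Comparing a semidefinite form on a hyperplane with a Lorentzian form on the whole space is the method of \cite{Ble} for reduced fibers.
It was applied to schemes with a double point on a rational curve in \cite[Section 5]{BCJ}.
We need it for arbitrary fibers.

\begin{lemma} \label{lem:lorentz}
The form $\langle \cdot, \cdot \rangle$ is the orthogonal sum of a hyperbolic plane and the form induced by $Q_\ell$ on $R_d/W$.
In particular, $Q_\ell$ is PSD if and only if $\langle \cdot, \cdot \rangle$ has signature $(s-1,1)$.
\end{lemma}

\begin{proof}
The radical of the restriction to $H$ is $W/W_\eta$, which is spanned by $1 \in \A$.
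The functional $\langle 1, \cdot \rangle = \ell$ is nonzero and vanishes on $H$, so $1^\perp = H$.
The radical of $\langle \cdot, \cdot \rangle$ is then contained in $H$, hence in $\RR \cdot 1$, hence is zero.
So $1$ is an isotropic vector of a nondegenerate form, with $1^\perp/(\RR \cdot 1) = R_d/W$.
\end{proof}

\begin{remark} \label{rem:weights}
(i) The local factors of $\A$ are mutually orthogonal.
A factor with residue field $\CC$ has as many positive as negative squares, since multiplication by $\sqrt{-1}$ reverses the sign of the form.

(ii) At a simple real point $p \in Z$, the form has weight $q_0(p)^2/J(p)$.
For a regular value $\eta$ this is \eqref{eq:residue}.
It follows for every $\eta$ by continuity, since the fibers form a flat family in which a simple point moves continuously.

(iii) Consequently, if some real regular value has exactly $s-2$ real preimages and $J$ has the same sign at all of them, then $W$ is definite.
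\end{remark}

\subsection{The five types of fibers}
A Lorentzian form has no totally isotropic plane, whereas an ideal of square zero is totally isotropic (cf.\ \cite{EL}).
This leaves very few possibilities for $\A$.

\begin{proposition} \label{prop:types}
Let $W$ be definite.
Every fiber over a real point consists of simple real points at which $J > 0$, together with exactly one of the following:
\begin{enumerate}
\item[(a)] a simple real point at which $J < 0$;
\item[(b)] a conjugate pair of simple nonreal points;
\item[(c)] a real point of corank one and multiplicity two;
\item[(d)] a real point of corank one and multiplicity three;
\item[(e)] a real point of corank two and multiplicity four, with local ring $\RR[u,v]/(u^2 - v^2, uv)$.
\end{enumerate}
In particular, $\pi$ is injective on $\{J \le 0\} \subseteq \RP^{n-1}$.
\end{proposition}

\begin{proof}
A non-reduced local factor of $\A$ contains a nonzero element of square zero, and so contributes a negative square.
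The same is true of a factor with residue field $\CC$, and of a simple real point with $J < 0$, by Remark~\ref{rem:weights}.
By Lemma~\ref{lem:lorentz} there is exactly one factor of these kinds, and it has exactly one negative square.
If its residue field is $\CC$, then it has dimension two, and we are in case (b).

Otherwise let $\m$ be its maximal ideal.
If $\m = 0$ we are in case (a), so let $e \ge 1$ be maximal with $\m^e \ne 0$.
If $e \ge 3$, then $\m^{e-1}$ is totally isotropic of dimension at least two, which is impossible.
If $e = 1$, then $\m$ is totally isotropic, so $\dim \m = 1$ and we are in case (c).

Suppose that $e = 2$.
Then $\m^2$ is an isotropic line with orthogonal complement $\m$.
The induced form on $\m/\m^2$ is therefore positive definite, and up to a scalar it is the multiplication map to $\m^2$.
The dimension of $\m/\m^2$ is the corank of the point.
Corank one gives (d), and corank two gives (e) on choosing an orthonormal basis $u,v$.
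Corank three would require $n = 4$, with all three local equations of the fiber vanishing to order two.
But then $\dim \m^2/\m^3 \ge 6 - 3$, a contradiction.
\end{proof}

\begin{definition}
A point as in (e) is a \emph{fat point} of $W$.
Thus the fat points of a definite space are its real points of corank two.
\end{definition}

The next corollary gives the equivalence of (1) and (2) in Theorem~\ref{thm:sextics}.
For $n = 3$, the fact that a point with $J < 0$ produces a totally real fiber was shown by a degree argument in \cite[Lemma 4.1]{MW}.

\begin{corollary} \label{cor:criterion}
The ray of a definite space $W$ is exceptional if and only if $J \ge 0$ on $\RR^n$.
\end{corollary}

\begin{proof}
The totally real fibers are exactly those of type (a), and every real point with $J < 0$ lies in such a fiber.
\end{proof}

\begin{corollary} \label{cor:rank}
Let $\ell$ span an extreme ray other than a point evaluation, and let $r$ be the least number of evaluations at real points of which $\ell$ is a linear combination.
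Then $r = s$ if the ray is not exceptional, and $r \ge s+2$ if it is.
\end{corollary}

\begin{proof}
Take an expression with $r$ points, and let $I \subseteq R_d$ be the space of forms vanishing on them.
Then $I \subseteq W$, and $I \ne W$ because $W$ is basepoint-free.
So $h := \dim R_d/I \ge s-1$.
Now $Q_\ell$ is the restriction of a nondegenerate form on $\RR^r$ to a subspace of dimension $h$, whence $s - 2 \ge 2h - r$.
This gives $r \ge s$.
If $r \le s+1$, it also gives $h = s-1$.
In that case $I$ is a hyperplane in $W$, so the $r$ points lie in one fiber, which must be totally real.
Conversely, a totally real fiber gives $r \le s$ by \eqref{eq:residue}.
\end{proof}

\section{An icosahedral example} \label{sec:example}

We now exhibit an exceptional ray.
The verification is a short computation, and is independent of the classification that follows.

\begin{example} \label{ex:ico}
Let $b = \frac{-3 + 3\sqrt5}{2}$ and $c = \frac{-3 - 3\sqrt5}{2}$, so that
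\[
b + c = -3, \qquad bc = -9, \qquad b^2 + c^2 = 27, \qquad b^3 + c^3 = -108.
\]
Let $W$ be spanned by
\[
q_1 = x(x^2 + by^2 + cz^2), \qquad q_2 = y(y^2 + bz^2 + cx^2), \qquad q_3 = z(z^2 + bx^2 + cy^2).
\]
A common zero of these cubics would force a principal minor of the circulant matrix with first row $(1,b,c)$ to vanish.
These minors are $1$, $10$ and $-80$, so $W$ is basepoint-free.

Define $\ell \in R_6^*$ to be invariant under cyclic shifts of the variables, to vanish on monomials with an odd exponent, and to satisfy
\[
\ell(x^6) = 90, \qquad \ell(x^4y^2) = 12 - 2b, \qquad \ell(x^2y^4) = 12 - 2c, \qquad \ell(x^2y^2z^2) = 10.
\]
In the monomial basis $Q_\ell$ is block diagonal.
It has the entry $10$ at $xyz$, and the block
\[
\begin{bmatrix}
90 & 12-2b & 12-2c \\
12-2b & 12-2c & 10 \\
12-2c & 10 & 12-2b
\end{bmatrix}
\]
at $(x^3, xy^2, xz^2)$ and at each of its two cyclic shifts.
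This block annihilates $(1,b,c)^T$, and its lower right $2 \times 2$ submatrix has trace $30$ and determinant $80$.
Thus $Q_\ell$ is PSD with kernel $W$, and $\ell$ spans an extreme ray of rank seven.

Next, set $g_1 := x(x^2 + \frac{c}{b} y^2 + \frac{b}{c} z^2)$, and let $g_2, g_3$ be its cyclic shifts.
We claim that the Jacobian of $(q_1,q_2,q_3)$ is
\begin{equation} \label{eq:icoJ}
J = -27 \left( g_1^2 + g_2^2 + g_3^2 + 20 x^2y^2z^2 \right).
\end{equation}
Both sides are even in each variable and invariant under cyclic shifts.
They agree on $z = 0$, where
\[
J = 3(bx^2 + cy^2)(cx^4 + 12x^2y^2 + by^4) = -27 (bx^2 + cy^2)^2 \Big( \frac{x^2}{b^2} + \frac{y^2}{c^2} \Big).
\]
Their difference is therefore a multiple of $x^2y^2z^2$.
At $(1,1,1)$ we have $J = 8(b^3 + c^3) = -864$ and $g_i = -2$, which proves \eqref{eq:icoJ}.
As $J$ does not change sign, $\ell$ is exceptional by Corollary~\ref{cor:criterion}.
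\end{example}

\begin{remark}
The real zeros of $J$ are the points $[0 : \pm \frac{1 + \sqrt5}{2} : 1]$ and their cyclic shifts, which are the six axes of a regular icosahedron.
The cubics $g_1, g_2, g_3, xyz$ are harmonic and vanish on these axes, and $W$ is their orthogonal complement among all harmonic cubics.
This decomposition under the icosahedral group is classical; see \cite{Hit}.
\end{remark}

\section{Quaternary quartics} \label{sec:quartics}

In this section $n = 4$ and $d = 2$.
The feature that distinguishes quadrics from cubics is the symmetry of the polarization.
We write $q(x,v)$ for the symmetric bilinear map with $q(x,x) = q(x)$, and set
\[
K_x := \ker Dq(x) = \{ v \in \RR^4 \mid q(x,v) = 0 \} \qquad (x \in \RR^4 \setminus \{0\}).
\]
Thus for nonzero $x$ and $v$, we have $v \in K_x$ if and only if $x \in K_v$.

\begin{proof}[Proof of Theorem~\ref{thm:quartics}]
Suppose that $W$ is the kernel of an exceptional ray, so that $J \ge 0$ by Corollary~\ref{cor:criterion}.
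The map $q \colon \RR^4 \to \RR^4$ is proper.
Since $J \ge 0$, every regular value has the same number $\delta$ of real preimages, namely the topological degree of $q$.
For general $\eta \in \RR^4$, the fiber of $\pi$ over $[\eta]$ is of type (b) and so has six real points.
Each of them gives either two solutions of $q(x) = \eta$ or two solutions of $q(x) = -\eta$.
Hence $2\delta = 12$, that is,
\[
\delta = 6.
\]

Let $Y \subseteq \RP^3$ be the real zero set of $J$.
If $Y$ were empty, then $q$ would be a connected covering of the simply connected space $\RR^4 \setminus \{0\}$, giving $\delta = 1$.
So $Y \ne \emptyset$.

We claim that every point $[x] \in Y$ has corank two.
Take $0 \ne v \in K_x$.
Then $v$ is not proportional to $x$, and
\[
q(x + tv) = q(x) + t^2 q(v) = q(x - tv)
\]
for all $t$.
Thus $\pi$ is not injective on any real neighborhood of $[x]$.
Lemma~\ref{lem:local}(1) excludes corank one, and the claim follows from Proposition~\ref{prop:types}.

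The differential of $\pi$ therefore has rank one along $Y$.
As $\pi$ is finite, $Y$ contains no smooth surface, so $\dim Y \le 1$.
In particular $Y$ contains only finitely many lines.
On the other hand, for every $[x] \in Y$ the line $\PP(K_x)$ lies in $Y$, by the symmetry noted above.
Fix one such line $\PP(U)$.
Since it has infinitely many points, two of them have the same kernel $U'$.
These two points span $U$, so $q(U,U') = 0$.
A vector $u \in U \cap U'$ satisfies $q(u) = 0$ and hence is zero.
We conclude that
\[
\RR^4 = U \oplus U', \qquad q(u + u') = q(u) + q(u') \quad (u \in U, \ u' \in U').
\]
Now $q$ is invariant under the group $u + u' \mapsto \pm u \pm u'$ of order four, which acts freely outside $U \cup U'$.
It acts freely on a general fiber of $q$, so $4$ divides $\delta$.
This contradicts $\delta = 6$.
\end{proof}

\section{Fat points} \label{sec:fat}

For the rest of the paper $n = d = 3$.
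In this section $W$ is a definite net, and we prove the equivalence of (2) and (3) in Theorem~\ref{thm:sextics}.
Let $p_1, p_2, \ldots$ be the fat points of $W$, and let $W_i \subseteq W$ be the pencil of cubics through $p_i$.
By Proposition~\ref{prop:types}(e), every member of $W_i$ is singular at $p_i$, and the quadratic parts span $\{u^2 - v^2, uv\}$.
In particular, every nonzero real member of $W_i$ has a node at $p_i$, i.e.\ a singular point with nondegenerate Hessian.
Lemma~\ref{lem:local}(2) applies at $p_i$.
Since $\pi$ is injective on $\{J \le 0\}$, it shows that $J > 0$ on a punctured neighborhood of $p_i$.

\subsection{Lines through fat points}

\begin{lemma} \label{lem:lines}
Let $L_{ij}$ be the line through $p_i$ and $p_j$, for $i \ne j$.
\begin{enumerate}
\item The space $W_i \cap W_j$ is spanned by a cubic $L_{ij} C_{ij}$, where $C_{ij}$ is a conic meeting $L_{ij}$ transversely at $p_i$ and $p_j$.
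\item No three fat points are collinear, and there are at most six of them.
\end{enumerate}
If there are six fat points, then in addition:
\begin{enumerate}
\item[(3)] A line through $p_i$ which is a component of a member of $W_i$ is one of the five lines $L_{ij}$. These five lines contain the fiber through $p_i$.
\item[(4)] Every singular point of a member of $W_i$ is a fat point.
\end{enumerate}
\end{lemma}

\begin{proof}
A fiber contains at most one fat point, so $W_i \ne W_j$, and $W_i \cap W_j$ is spanned by a single real cubic.
This cubic has nodes at $p_i$ and $p_j$, which gives (1).
If a third fat point lay on $L_{ij}$, the cubic would be singular there too, contrary to (1).

Choose coordinates with $p_i = [0:0:1]$, and a basis $za_2 + a_3$, $zb_2 + b_3$ of $W_i$, where $a_k, b_k \in \RR[x,y]_k$.
The line through $p_i$ with direction $[x:y]$ is a component of a member of $W_i$ if and only if the quintic $a_2b_3 - a_3b_2$ vanishes at $[x:y]$.
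This quintic is not zero: otherwise, as $a_2$ and $b_2$ are coprime, the two cubics would have a common linear factor.
So there are at most five such lines.
They include the distinct lines $L_{ij}$, which proves (2).
The quintic also vanishes in the direction of any other base point of $W_i$, which proves (3).

Finally, if a member of $W_i$ is singular at $p \ne p_i$, then it contains the line through $p_i$ and $p$.
By (3) this line is some $L_{ij}$, so the member is $L_{ij}C_{ij}$, and $p = p_j$ by (1).
\end{proof}

\begin{proposition} \label{prop:six}
If $J \ge 0$, then $W$ has exactly six fat points.
\end{proposition}

\begin{proof}
There are no fibers of type (a), and by Lemma~\ref{lem:local}(1) there are none of type (c).
A fiber of type (b) or (d) has seven distinct real points, and a fiber of type (e) has six.
Let $m$ be the number of fat points.
By semialgebraic triviality \cite[Theorem 9.3.2]{BCR} and additivity of the Euler characteristic,
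\[
\chi(\RP^2) = 7 \chi(\RP^2) - m.
\]
As $\chi(\RP^2) = 1$, we get $m = 6$.
\end{proof}

\subsection{The Aronhold invariant}
The converse of Proposition~\ref{prop:six} takes more work.
We first show that six fat points leave no room for a real cuspidal cubic in $W$.

Recall the invariants $S$ and $T$ of ternary cubics under $\mathrm{SL}_3$, of degrees four and six.
We normalize them to equal $c_4$ and $-c_6$ on Weierstrass cubics, so that a cubic is singular if and only if $S^3 = T^2$ (cf.\ \cite{Fis}).
If $a_2$ has discriminant $\Delta$, then
\begin{equation} \label{eq:ST}
S(za_2 + a_3) = \Delta^2, \qquad T(za_2 + a_3) = \Delta^3.
\end{equation}
Indeed, the substitution $(x,y,z) \mapsto (tx,ty,t^{-2}z)$ with $t \to 0$ shows that both values are independent of $a_3$, and they can then be read off from a singular Weierstrass cubic.
In particular, a singular point of a cubic is a node if and only if $S \ne 0$.

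\begin{lemma} \label{lem:aronhold}
If $W$ has six fat points, then the restriction of $S$ to $W$ is the square of a quadratic form.
Every singular point of a nonzero real member of $W$ is a node.
\end{lemma}

\begin{proof}
Let $\Lambda \subseteq \PP(W)$ be the union of the six distinct lines $\PP(W_i)$, and let $\lambda$ be its sextic equation.
By \eqref{eq:ST} we have $S = \Delta_i^2$ and $T = \Delta_i^3$ on $W_i$, where $\Delta_i$ is a quadratic form with no nontrivial real zero.
The singular points of $\Lambda$ are real, so $S$ does not vanish at any of them.
Thus $T/S$ is regular at the singular points of $\Lambda$, and at the smooth points it equals one of the $\Delta_i$.
It is therefore a global section of $\mathcal{O}_\Lambda(2)$.
Since $H^1(\PP^2, \mathcal{O}(-4)) = 0$, this section is the restriction of a quadratic form $\Theta$ on $W$.

The quartic $S - \Theta^2$ vanishes on the six lines, so $S = \Theta^2$.
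Likewise $T = \Theta^3 + \kappa \lambda$ for a constant $\kappa$.
Here $\kappa \ne 0$, because a general member of $W$ is smooth by Bertini's theorem.
If a real member had a singular point other than a node, then $S$ and $T$ would vanish on it, and hence so would $\lambda$.
But $S$ has no real zero on $\Lambda$.
\end{proof}

\subsection{Excluding ovals}

\begin{proposition} \label{prop:noOvals}
If $W$ has six fat points, then $J \ge 0$.
\end{proposition}

\begin{proof}
Suppose that $N := \{J < 0\} \subseteq \RP^2$ is nonempty, and put $\eta_1 := \pi(p_1)$.
All points in this proof are real.

Let $p$ be a zero of $J$ which is not a fat point, and use the coordinates \eqref{eq:corankOne} at $p$.
The function $g$ is a local equation of the unique member of $W$ that is singular at $p$, so its Hessian is nondegenerate by Lemma~\ref{lem:aronhold}.
In particular $dg_v \ne 0$.
The zero set of $J$ thus consists of the six isolated points $p_i$ and of disjoint smooth circles, across which $J$ changes sign.
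These circles are two-sided, so they are ovals, and there is at least one of them.
By Proposition~\ref{prop:types}, $\pi$ is injective on the closure $\overline{N}$, which contains all the ovals.

\emph{Step 1: The image of each oval $O$ bounds an open convex disc $K_O$ containing $\eta_1$.}
Let $\gamma \colon O \to \PP(W)$ send a point to the member of $W$ that is singular there.
Near $p \in O$, this member has local equation $g - au - a'$, where $a$ and $a'$ are the values of $g_u$ and $g - ug_u$ at the point in question.
Along $O$ we have $g_v = 0$.
Nondegeneracy of the Hessian gives $da \ne 0$ on the tangent line of $O$ at $p$, while $da' = -u\,da$ vanishes there.
So $\gamma$ is an immersion, and its tangent line at $p$ is the pencil of members through $p$.
Under the identification of the target of $\pi$ with the plane of lines in $\PP(W)$, this tangent line is $\pi(p)$.

By Lemma~\ref{lem:lines}(4), $\gamma(O)$ lies in the affine plane $\PP(W) \setminus \PP(W_1)$.
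Being an immersed circle, it is not contained in an affine line.
Let $K_O$ be the set of projective lines that miss $\gamma(O)$.
As $\gamma(O)$ is connected, these are the lines that miss its convex hull.
So $K_O$ is the interior of the polar body of that convex hull: it is an open convex disc, with closure in an affine chart, and it contains the line at infinity $\eta_1$.
Its boundary consists of the supporting lines of $\gamma(O)$, which are tangent lines.
Thus $\partial K_O \subseteq \pi(O)$, and equality holds because both are topological circles.

\emph{Step 2: $N$ is the common exterior of the ovals.}
The loop $\partial K_O$ is not null-homotopic in $\RP^2 \setminus \{\eta_1\}$.
Hence the interior of $O$ contains a point of the fiber over $\eta_1$.
By Lemma~\ref{lem:lines}(3), this point lies on some line $L_{1j}$.
If $O$ were inside another oval, then $L_{1j}$ would meet each of the two ovals twice, and would also pass through the singular points $p_1$ and $p_j$ of the curve $J = 0$.
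By B\'ezout's theorem $J$ would vanish on $L_{1j}$, although $p_1$ is an isolated real zero.
So no two ovals are nested, and $J$ does not change sign inside $O$.
Now $J \ge 0$ near every point of the fiber over $\eta_1$, so $J \ge 0$ inside $O$.
This proves the claim, and shows that $N$ is connected and nonorientable.

\emph{Step 3: There is only one oval.}
The map $\pi$ embeds $N$ as an open subset of $\RP^2$ which is disjoint from each $\partial K_O$.
As $\pi(N)$ is connected and nonorientable, it lies outside each $K_O$.
If $O' \ne O$ were a second oval, then $\partial K_{O'} \subseteq \pi(\overline{N})$ would be disjoint from $K_O$.
Since both discs contain $\eta_1$, this would give $K_O \subseteq K_{O'}$, and by symmetry $K_O = K_{O'}$.
That contradicts the injectivity of $\pi$ on $\overline{N}$.

So there is a single oval $O$.
Let $M := \RP^2 \setminus \overline{K_O}$, an open M\"obius band.
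Then $\pi(N)$ is open and closed in $M$, so $\pi(N) = M$.
All fibers over $M$ are therefore of type (a).
Thus $\pi^{-1}(M) \to M$ is a nine-sheeted covering, of which $N$ is a one-sheeted component.

\emph{Step 4: A cubic with three components.}
We first note that no point $p \in O$ has multiplicity three.
At such a point $g_{vv} = 0$, while $g_{uv}$ and $g_{vvv}$ are nonzero.
Along $O$ we would then have $u = \mu v^2 + O(v^3)$ with $\mu \ne 0$, and $g = O(v^3)$.
Both arcs of $\pi(O)$ would leave $\pi(p)$ in the same direction, which is impossible on the boundary of a convex disc.

Hence $g_{vv} \ne 0$ all along $O$, and by the Morse lemma with parameters $\pi$ is a fold there.
That is, a neighborhood of $O$ carries an involution $\iota$ which interchanges the two sides of $O$ and satisfies $\pi \circ \iota = \pi$.
Let $\omega \subseteq N$ be a loop parallel and close to $O$.
Then $\pi(\omega)$ represents twice a generator of the fundamental group of $M$, and $\iota(\omega)$ is a closed lift of it which lies outside $N$.
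The permutation of the nine sheets induced by the generator thus has a fixed point, coming from $N$, and a second cycle of length at most two.
It consequently has at least three cycles.

Finally, a general line contained in $M$ represents a generator.
Its preimage is a smooth real cubic curve whose real locus has at least three connected components.
But such a curve has at most two.
\end{proof}

\section{Exceptional rays} \label{sec:normalForm}

It remains to find the definite nets with six fat points.
Each point of corank two imposes two conditions on a net, which suggests a family of dimension $21 - 12 = 9$.
We will see that these conditions are dependent.

\subsection{A normal form}
We use affine coordinates $(x,y) = [x:y:1]$, and put $w := xy - 1$.

\begin{definition} \label{def:admissible}
Let $\Gamma$ consist of four points $(x_k,y_k) \in \RR^2$, where the $x_k$ are distinct, the $y_k$ are distinct, and $w_k := x_ky_k - 1 \ne 0$.
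We say that $\Gamma$ is \emph{balanced} if
\begin{equation} \label{eq:balanced}
\sum_{k=1}^4 \frac{1}{w_k} = -1, \qquad \sum_{k=1}^4 \frac{x_k}{w_k} = 0, \qquad \sum_{k=1}^4 \frac{y_k}{w_k} = 0.
\end{equation}
Put $\alpha := -\sum x_k^2/w_k$, $\beta := -\sum y_k^2/w_k$ and $e := x_1x_2x_3x_4$.
A balanced quadruple is \emph{admissible} if
\begin{equation} \label{eq:admissible}
\alpha e < 0, \qquad \alpha\beta > 1, \qquad \prod_{j \ne k} (x_ky_j - 1) > 0 \quad (k = 1, \ldots, 4).
\end{equation}
For a balanced quadruple, define $P(x) := \prod_k (x - x_k)$ and
\[
A(x) := \int_0^x P(t) \sum_{k=1}^4 \frac{y_k}{w_k(t - x_k)} \, dt, \qquad f := yP(x) - wA(x).
\]
Define $\tilde f$ in the same way, with the roles of $x$ and $y$ interchanged.
The polynomials $f, \tilde f$ have degree three (Lemma~\ref{lem:critical}), and we denote their homogenizations by $F, \tilde F$.
Finally, put $E := z(xy - z^2)$ and
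\[
W_\Gamma := \Span\{F, \tilde F, E\}.
\]
\end{definition}

The dependence just mentioned comes from the fact that \eqref{eq:balanced} is symmetric in $x$ and $y$.
By the next lemma, the existence of $f$ is equivalent to \eqref{eq:balanced}, and so it implies the existence of $\tilde f$.

\begin{lemma} \label{lem:critical}
Let $\Gamma$ be a quadruple as in the first sentence of Definition~\ref{def:admissible}.
The following are equivalent:
\begin{enumerate}
\item There is a polynomial $f = A(x) + yB(x)$, with $A$ monic of degree three and $\deg B \le 2$, such that $f/w$ is critical at every point of $\Gamma$.
\item $\Gamma$ is balanced.
\end{enumerate}
In this case $f$ is, up to adding a multiple of $w$, the polynomial of Definition~\ref{def:admissible}.
Moreover $B$ has quadratic coefficient $\alpha$ and constant term $e$, and
\begin{equation} \label{eq:Pprime}
x_kP'(x_k) = w_k(e - \alpha x_k^2).
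\end{equation}
\end{lemma}

\begin{proof}
Given $A$ and $B$ as in (1), put $P := xA + B$, a monic quartic.
Then $f/w = yP/w - A$, whose derivative in $y$ is $-P/w^2$.
So $f/w$ is critical on $\Gamma$ if and only if $P(x_k) = 0$ and $A'(x_k) = y_kP'(x_k)/w_k$ for all $k$.
Equivalently,
\begin{equation} \label{eq:partial}
P = \prod_k (x - x_k), \qquad \frac{A'}{P} = \sum_k \frac{y_k}{w_k(x - x_k)}.
\end{equation}
Conversely, define $P$ and $A$ by \eqref{eq:partial}, which determines $A$ up to a constant, and set $B := P - xA$.
The degree conditions in (1) say that $A = x^3 - \sigma x^2 + \cdots$, where $\sigma := \sum x_k$.
This holds if and only if $A'/P = 3x^{-2} + \sigma x^{-3} + O(x^{-4})$ at infinity, that is,
\[
\sum \frac{y_k}{w_k} = 0, \qquad \sum \frac{x_ky_k}{w_k} = 3, \qquad \sum \frac{x_k^2y_k}{w_k} = \sigma.
\]
Since $x_ky_k/w_k = 1 + 1/w_k$, these are the equations \eqref{eq:balanced}.

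Clearly $B(0) = P(0) = e$.
If $\alpha_0$ is the quadratic coefficient of $B$, then $xP' - P = x^2A' + \alpha_0x^2 - e$.
Evaluating at $x_k$ gives \eqref{eq:Pprime} with $\alpha_0$ in place of $\alpha$.
Therefore
\[
\sum \frac{x_k^2}{w_k} = \sum \frac{x_k(e - \alpha_0x_k^2)}{P'(x_k)} = -\alpha_0
\]
by Lagrange interpolation, and $\alpha_0 = \alpha$.
\end{proof}

For balanced $\Gamma$, the cubics $E$ and $F$ are singular at $p_6 := [0:1:0]$, and $E$ and $\tilde F$ are singular at $p_5 := [1:0:0]$.
If $W_\Gamma$ is basepoint-free, it thus has corank two at $p_5$, at $p_6$ and at the four points of $\Gamma$.

\begin{proposition} \label{prop:admissible}
Let $\Gamma$ be balanced.
Then $W_\Gamma$ is the kernel of an exceptional ray if and only if $\Gamma$ is admissible.
\end{proposition}

\begin{proof}
We examine the intersection $E = F = 0$.
The quadratic parts of $E$ and $F$ at $p_6$ span $\{xz, \alpha x^2 + ez^2\}$.
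This pencil is equivalent over $\RR$ to the span of $\{u^2 - v^2, uv\}$ if and only if $\alpha e < 0$.
Both conditions in the proposition therefore imply $\alpha e < 0$, which we assume from now on.

On the conic $w = 0$ we have $f = yP(x)$, and on the line $z = 0$ we have $F = x^2(x + \alpha y)$ and $\tilde F = y^2(y + \beta x)$.
So the intersection consists of $p_6$, with multiplicity four, and the five simple points
\[
r_0 := (-\alpha, 1, 0), \qquad r_k := (x_k, 1/x_k, 1) \quad (k = 1, \ldots, 4).
\]
The values of $\tilde F$ at these points are
\begin{equation} \label{eq:values}
\tilde F(0,1,0) = 1, \qquad \tilde F(r_0) = 1 - \alpha\beta, \qquad \tilde F(r_k) = x_k^{-3} w_k \prod_{j \ne k}(x_ky_j - 1).
\end{equation}
Let $J$ be the Jacobian of $(F, \tilde F, E)$.
Direct differentiation gives
\[
J(x,y,0) = 3x^2y^2 \left( 2\beta x^2 + (3 + \alpha\beta)xy + 2\alpha y^2 \right).
\]
Hence $J$ has the sign of $\alpha$ at the points of this line close to $p_6$, and
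\begin{equation} \label{eq:J0}
J(r_0) = 3\alpha^3(\alpha\beta - 1).
\end{equation}
At $r_k$, Euler's identity gives $J = -3\tilde f \cdot (f_xw_y - f_yw_x) = -3 \tilde f \cdot P'(x_k)$.
By \eqref{eq:Pprime} and \eqref{eq:values}, this becomes
\begin{equation} \label{eq:Jk}
J(r_k) = 3x_k^{-4}w_k^2 (\alpha x_k^2 - e) \prod_{j \ne k}(x_ky_j - 1).
\end{equation}
Note that $\alpha x_k^2 - e$ has the sign of $\alpha$.

If $W_\Gamma$ is the kernel of an exceptional ray, then $J$ does not change sign, and it is nonzero at the simple points $r_0, \ldots, r_4$.
So \eqref{eq:J0} and \eqref{eq:Jk} have the sign of $\alpha$, which gives \eqref{eq:admissible}.

Conversely, suppose that $\Gamma$ is admissible.
Then $W_\Gamma$ is basepoint-free by \eqref{eq:values}.
By Lemma~\ref{lem:local}(2), a real regular value close to $\pi(p_6)$ has exactly seven real preimages: two near $p_6$, and one near each of $r_0, \ldots, r_4$.
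At all of them $J$ has the sign of $\alpha$, so $W_\Gamma$ is definite by Remark~\ref{rem:weights}(iii).
It has six real points of corank two, hence six fat points.
Its ray is exceptional by Proposition~\ref{prop:noOvals} and Corollary~\ref{cor:criterion}.
\end{proof}

\begin{example} \label{ex:integer}
Let $\Gamma$ consist of the points $\pm(\sqrt5, \sqrt5)$ and $\pm(1/\sqrt3, -1/\sqrt3)$.
The $w_k$ are $4, 4, -\frac43, -\frac43$, so $\Gamma$ is balanced.
We have $\alpha = \beta = -2$ and $e = \frac53$, and the four products in \eqref{eq:admissible} are $4, 4, \frac49, \frac49$.
Thus $\Gamma$ is admissible, and we obtain an exceptional ray defined over $\mathbb{Q}$, with kernel spanned by
\[
xyz - z^3, \qquad 3x^3 - 6x^2y - 10xz^2 + 5yz^2, \qquad 3y^3 - 6xy^2 - 10yz^2 + 5xz^2.
\]
\end{example}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:sextics}]
Exceptional rays exist by Example~\ref{ex:ico}.
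Conditions (1), (2) and (3) are equivalent by Corollary~\ref{cor:criterion} and Propositions~\ref{prop:six} and~\ref{prop:noOvals}.
By Proposition~\ref{prop:admissible}, every admissible quadruple gives an exceptional ray, and in particular (4) implies (1).

Now let $W$ be the kernel of an exceptional ray, with fat points $p_1, \ldots, p_6$.
Their images under $\pi$ are six distinct real points.
These are not all collinear, since otherwise the reduced cubic $L_{12}C_{12}$ would have six singular points.
By the Sylvester--Gallai theorem \cite{AZ}, some line contains exactly two of them, say $\pi(p_5)$ and $\pi(p_6)$.
Thus $L_{56}C_{56}$ does not vanish at $p_1, \ldots, p_4$.
The conic $C_{56}$ is then smooth.
For otherwise it would contain a line through $p_5$, and by Lemma~\ref{lem:lines}(3) this line would be $L_{5k}$ for some $k \le 4$.

We can therefore choose real coordinates in which
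\begin{equation} \label{eq:coords}
p_5 = [1:0:0], \qquad p_6 = [0:1:0], \qquad L_{56}C_{56} = z(xy - z^2) = E.
\end{equation}
Write $p_k = (x_k,y_k)$ for $k \le 4$, and let $\Gamma$ be this quadruple.
Then $w_k \ne 0$.
Since no three fat points are collinear, the $x_k$ are distinct and the $y_k$ are distinct.
Take a member of $W_6$ which is not a multiple of $E$.
It is singular at $p_6$ and does not vanish at $p_5$, so after scaling it has the shape $A(x) + yB(x)$ of Lemma~\ref{lem:critical}(1).
Its quotient by $w$ is critical on $\Gamma$, because the differential of $\pi$ vanishes there.
So $\Gamma$ is balanced and $F \in W$.
By symmetry $\tilde F \in W$, and hence $W = W_\Gamma$.
Proposition~\ref{prop:admissible} shows that $\Gamma$ is admissible, which proves (4).

It remains to count dimensions.
Suppose that a linear combination of the three sums in \eqref{eq:balanced}, with coefficients $c_0, c_1, c_2$, has zero differential at $\Gamma$.
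Its derivative in $y_k$ is $-(c_0x_k + c_1x_k^2 + c_2)/w_k^2$.
As the four $x_k$ are distinct, all $c_i$ vanish.
Thus the balanced quadruples form a manifold of dimension $8 - 3 = 5$.
The admissible ones form an open subset $\mathcal{G}$ of it, which is nonempty by Example~\ref{ex:integer}.

We have shown that the semialgebraic map $(h, \Gamma) \mapsto h \cdot W_\Gamma$ sends $\mathrm{PGL}_3(\RR) \times \mathcal{G}$ onto the set of kernels of exceptional rays.
A point of the fiber over $W$ amounts to an ordering of the six fat points, together with projective coordinates satisfying \eqref{eq:coords}.
For a given ordering, such coordinates (when they exist) are unique up to the one-dimensional group $[x:y:z] \mapsto [tx : t^{-1}y : z]$.
Every fiber thus has dimension one, and the exceptional rays form a set of dimension $8 + 5 - 1 = 12$.
\end{proof}

\end{document}
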